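\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Solitary Rayleigh waves in nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 74J35, 35L72; Secondary: 74J15, 74B20, 35C07}
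\keywords{nonlinear elastodynamics, surface wave, solitary wave, spectral gap}

\begin{abstract}
We study nonlinear elastodynamics in a half-space whose material properties depend on the depth and may have a part concentrated on the surface. We prove that this quasilinear hyperbolic system has exact solitary surface waves of finite energy. Two regimes are treated: (a) speeds near a minimum of the phase speed, where we obtain three-dimensional waves localized in all directions, and (b) plane strain at speeds near the Rayleigh speed of a coated substrate, where solitary pulses have been observed experimentally. In (b) no condition on the nonlinear elastic constants is needed. Both theorems rest on a spectral gap of order $|k|^2$ for the linear problem with wave vector $k$. Their hypotheses are verified for a weakly stratified solid, for a stiff surface layer, and for a thin film.
\end{abstract}

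\maketitle

\section{Introduction}

This paper deals with the quasilinear hyperbolic system
\begin{equation}\label{eq:E}
\rho(y)\,\partial_t^2U=\dv W_H(y,\nabla U),\qquad (x,y)\in\R^n\times(0,\infty),
\end{equation}
which governs the displacement $U=U(t,x,y)\in\R^{n+1}$ of a hyperelastic half-space. Here $n=2$ for a three-dimensional body and $n=1$ for plane strain. The density $\rho$ and the stored energy $W=W(y,H)$, written as a function of the displacement gradient $H$, depend on the depth $y$. Let $e$ be the unit vector in $y$-direction. The surface is either free of traction, $W_H(0_+,\nabla U)e=0$, or it carries a film of mass $\rho(0)$ and stored energy $W(0,\cdot)$ per unit area. In the second case
\[
\rho(0)\,\partial_t^2U-\dv_xW_H\bigl(0,(\nabla_xU,0)\bigr)=W_H(0_+,\nabla U)e\qquad\text{at }y=0 .
\]
A film thus adds a delta distribution to the coefficients. To treat both cases at once, let $\nu$ be the measure $dy$ on $[0,\infty)$ for a free surface and $dy+\delta_0$ for a film. Put $Du=\nabla u$ for $y>0$ and $Du=(\nabla_xu,0)$ for $y=0$. The profile of a traveling wave $U=u(x-cte_1,y)$ then satisfies
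\begin{equation}\label{eq:T}
\iint\bigl(W_H(y,Du):D\psi-c^2\rho\,u_{x_1}\cdot\psi_{x_1}\bigr)\,dx\,d\nu=0\qquad\text{for all }\psi\in C_c^\infty(\R^n\times[0,\infty);\R^{n+1}).
\end{equation}

Rayleigh waves on a homogeneous half-space have no dispersion, and nonlinearity distorts them. Layering creates dispersion. The question we address is whether the two effects can balance exactly, so that \eqref{eq:T} has a localized solution. We give a positive answer under general conditions and check these conditions in the following cases.

\begin{itemize}
\item[(P1)] \textbf{A weakly stratified solid:} a three-dimensional isotropic half-space with a free surface, whose stored energy is independent of $y$ and whose density is close to a constant.
\item[(P2)] \textbf{A surface layer:} an isotropic substrate covered by a stiffer and lighter layer, in plane strain.
\item[(P3)] \textbf{A thin film:} an isotropic substrate covered by a membrane with mass, in plane strain.
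\end{itemize}

We now describe earlier work. The weakly nonlinear theory of Rayleigh waves leads to an amplitude equation with a nonlocal quadratic term, see Lardner \cite{La}. Parker and Talbot \cite{PT} computed periodic waves of permanent form within this approximation. Local well-posedness of such equations is studied in \cite{Hu,BC}. Coulombel and Williams \cite{CW} justified the approximation for pulses on a finite time interval, and approximate wavetrains of high order are constructed in \cite{WW}. On coated substrates, solitary pulses were observed by Lomonosov, Hess and Mayer \cite{LHM}, for both signs of the dispersion. Their theory rests on asymptotic model equations and on numerics \cite{EKMLH}. The envelope solitons of shear surface waves in \cite{MH} are also obtained by formal asymptotics. To our knowledge, no solitary surface wave of the full system \eqref{eq:E} has been proved to exist, either in two or in three dimensions.

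One obstacle is that the nonlinearity contains as many derivatives as the linear part. We overcome it with an idea that Bruell, Idzik and Reichel \cite{BIR} used to construct periodic waves for a scalar equation from nonlinear optics. If the transverse operator at wavenumber $k$ has a spectral gap of order $k^2$, apart from one guided mode, then its inverse recovers both derivatives, even for discontinuous coefficients and delta potentials. In \cite{BIR} this leads to bifurcation from a simple eigenvalue. For localized waves $k$ is a continuous variable, the bifurcation is from the essential spectrum, and the gap closes as $k\to0$. We use the gap to reduce \eqref{eq:T} to a variational problem for the amplitude of the guided mode. This way of reducing a quasilinear problem follows the work of Buffoni, Groves and Wahl\'en \cite{BGW} on water waves. It needs no uniqueness or nondegeneracy of solutions to a limit equation.

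\medskip
\textbf{Outline of the paper.} Section~\ref{S:main} states two existence theorems and their corollaries for (P1)--(P3), and Section~\ref{S:not} contains the notation. In Section~\ref{S:packet} we carry out the reduction and prove the first theorem, which is applied to (P1) in Section~\ref{S:ex1}. The second theorem is proved in Section~\ref{S:long} and applied to (P2) and (P3) in Section~\ref{S:ex2}. A composition lemma and the computations for the classical Rayleigh wave are placed in the appendix.

\section{Main results}\label{S:main}

\begin{definition}[Solitary wave]
A solitary wave of speed $c$ is a nonconstant Lipschitz solution $u$ of \eqref{eq:T} such that $Du\in L^2(dx\,d\nu)$ and $\nabla u(x,y)\to0$ as $|x|+y\to\infty$.
\end{definition}

Let $A(y)=W_{HH}(y,0)$, and let $W^{(j)}$ be the $j$-th derivative of $W(y,\cdot)$ at $0$. For $k\in\R^n\setminus\{0\}$ and $\phi\in H^1:=H^1((0,\infty);\C^{n+1})$ define $D_k\phi$ by $D(e^{\I k\cdot x}\phi)=e^{\I k\cdot x}D_k\phi$, and set
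\[
\cE_k(\phi,\psi)=\int AD_k\phi:\overline{D_k\psi}\,d\nu,\qquad
Q_{c,k}(\phi,\psi)=\cE_k(\phi,\psi)-c^2k_1^2\int\rho\,\phi\cdot\bar\psi\,d\nu .
\]
We always assume:
\begin{itemize}
\item[$(L0)$] $\rho$ is measurable and lies between two positive constants. $W$ is measurable in $y$ and smooth in $H$ on a fixed neighborhood of $0$, with each $H$-derivative bounded uniformly in $y$. Moreover $W(y,0)=0$ and $W_H(y,0)=0$.
\item[$(L1)$] $A(y)(\xi\otimes e):(\xi\otimes e)\gtrsim|\xi|^2$ for $y>0$, $\xi\in\R^{n+1}$, and $\cE_k(\phi,\phi)\gtrsim\|D_k\phi\|_{L^2(\nu)}^2$ uniformly in $k$.
\end{itemize}
The second part of $(L1)$ is Korn's inequality. We denote by $L_k$ the self-adjoint operator in $L^2(\rho\,d\nu)$ given by the form $\cE_k$.

An \emph{isotropic material} will mean a smooth, frame-indifferent, isotropic stored energy $W_\infty(H)$ with a stress-free reference state and Lam\'e constants $\mu>0$, $3\lambda+2\mu>0$. In plane strain it has the expansion
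\begin{equation}\label{eq:W}
W_\infty=\tfrac\lambda2(\tr E)^2+\mu\tr(E^2)+\ell_1(\tr E)^3+\ell_2\tr E\det E+O(|E|^4),\qquad E=\tfrac12(H+H^T+H^TH).
\end{equation}
For the homogeneous half-space of density $1$, let $c_R\in(0,\sqrt\mu)$ be the Rayleigh speed and $\phi_R$ the Rayleigh mode at $k=e_1$, normalized by $\cE_{e_1}(\phi_R,\phi_R)=1$; see \eqref{eq:R}. With $H_R=D_{e_1}\phi_R$, the quadratic interaction of Rayleigh waves is described by
\begin{equation}\label{eq:Lambda}
\Lambda(k,l)=\int_0^\infty W_\infty^{(3)}\bigl[H_R(ky),H_R(ly),\overline{H_R((k+l)y)}\bigr]\,dy,\qquad k,l>0 .
\end{equation}

\subsection{Main result near a minimum of the phase speed}

\begin{thm}[Existence of fully localized solitary waves]\label{main1}
Let $n\in\{1,2\}$. Assume $(L0)$, $(L1)$, and that there are $c_*>0$ and $k_*\neq0$ such that
\begin{itemize}
\item[$(L2)$] for $k$ near $k_*$ the bottom of the spectrum of $L_k$ is an isolated simple eigenvalue $\omega(k)^2$, and $\omega(k)^2-c_*^2k_1^2\eqsim|k-k_*|^2$;
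\item[$(L3)$] for each neighborhood of $\{\pm k_*\}$ there is $\delta>0$ such that $L_k\geq c_*^2k_1^2+\delta|k|^2$ for all $k\ne0$ outside it.
\end{itemize}
Let $H_*=D_{k_*}\phi_*$, where $\phi_*$ is an eigenfunction for $\omega(k_*)^2$. Suppose that for some $\psi\in H^1$ the focusing condition
\begin{equation}\label{eq:foc}
\Bigl|\int W^{(3)}[H_*,H_*,\overline{D_{2k_*}\psi}]\,d\nu\Bigr|^2>Q_{c_*,2k_*}(\psi,\psi)\int W^{(4)}[H_*,H_*,\bar H_*,\bar H_*]\,d\nu
\end{equation}
holds. Then there is $\e_0>0$ such that for every $c\in(c_*-\e_0,c_*)$ there is a solitary wave $u_c$ of speed $c$. As $c\to c_*$,
\[
\|Du_c\|_\infty\to0\qquad\text{and}\qquad\|Du_c\|_2\lesssim(c_*-c)^{(2-n)/4}.
\]
\end{thm}

A \emph{profile} is a nonnegative function $\rho_1\in L^\infty(0,\infty)\cap L^1(dy/y)$. We call it \emph{admissible} if
\[
\Theta(\kappa)=\int_0^\infty\rho_1(y/\kappa)\,|\phi_R(y)|^2\,dy,\qquad\kappa>0,
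\]
attains its maximum at exactly one point and $\Theta''<0$ there.

\begin{cor}[Case P1]\label{cor1}
Let $n=2$, $\nu=dy$, and let $W=W_\infty$ be an isotropic material with $\Lambda(1,1)\neq0$. Let $\rho=1+\eta\rho_1$ with an admissible profile $\rho_1$. Then Theorem~\ref{main1} applies for every sufficiently small $\eta>0$.
\end{cor}

\begin{rem}
Both conditions are generic. Given $\lambda,\mu,\ell_2$, the first one excludes at most one value of $\ell_1$ (Lemma~\ref{A2}). Admissible profiles form an open dense set which contains elements of $C_c^\infty(0,\infty)$ (Lemma~\ref{lem:adm}). So an arbitrarily small smooth change of the density, confined to a layer, produces smooth traveling waves of finite energy in classical three-dimensional elasticity.
\end{rem}

\subsection{Main result near the Rayleigh speed}

In the second regime all conditions on the coating concern the linear problem, and the constants $\ell_1,\ell_2$ of the substrate are arbitrary.

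\begin{thm}[Existence of solitary Rayleigh pulses]\label{main2}
Let $n=1$. Assume $(L0)$, $(L1)$, and that for some $h\ge0$ and all $y>h$ we have $\rho=1$ and $W=W_\infty$, an isotropic material. Suppose that there are $\sigma\in\{\pm1\}$ and $k_0,\delta>0$ such that
\begin{itemize}
\item[$(\tilde L2)$] for $0<|k|\leq k_0$ the operator $L_k$ has a simple eigenvalue $\omega(k)^2$ with $\sigma(\omega(k)^2-c_R^2k^2)\eqsim|k|^3$;
\item[$(\tilde L3)$] apart from these eigenvalues, no $L_k$, $k\neq0$, has spectrum within distance $\delta k^2$ of $c_R^2k^2$.
\end{itemize}
Then there is $\e_0>0$ such that for every $c$ with $0<\sigma(c_R-c)<\e_0$ there is a solitary wave $u_c$ of speed $c$, and
\[
\|Du_c\|_\infty\lesssim|c-c_R|^{1/2},\qquad\|Du_c\|_2\lesssim1 .
\]
\end{thm}

The sign $\sigma=1$ corresponds to anomalous dispersion and $\sigma=-1$ to normal dispersion. In the next two corollaries $n=1$, and the substrate is any isotropic material of density $1$.

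\begin{cor}[Case P2]\label{cor2}
Let $\nu=dy$. Let the layer $0<y<h$ consist of an isotropic material of density $\rho_0\in(0,1)$ whose Lam\'e constants are at least those of the substrate. Then Theorem~\ref{main2} applies with $\sigma=1$.
\end{cor}

\begin{cor}[Case P3]\label{cor3}
Let $\nu=dy+\delta_0$, $h=0$, $\rho(0)=\rho_0>0$ and
\[
W(0,H)=w(|e_1+He_1|)-w(1)-w'(1)H_{11},
\]
where $w$ is smooth, with tension $w'(1)>0$ and stiffness $w''(1)>0$. Put
\[
S_1=w''(1)-\rho_0c^2,\quad S_2=w'(1)-\rho_0c^2,\quad q=\sqrt{1-c^2/(\lambda+2\mu)},\quad s=\sqrt{1-c^2/\mu}.
\]
If $S_1S_2(sS_1+qS_2)>0$ at $c=c_R$, then Theorem~\ref{main2} applies with $\sigma=\operatorname{sign}(S_1S_2)$.
\end{cor}

The last two terms of $W(0,H)$ do not contribute to \eqref{eq:T}. Both signs occur: $\sigma=1$ if $S_1,S_2>0$, and $\sigma=-1$ for a mass-loading film with $0<sS_1<-qS_2$.

\begin{rem}
The waves in both theorems are smooth on every closed slab $y_1\le y\le y_2$ to which the coefficients extend smoothly from the interior (Lemma~\ref{lem:sol}). Since $\nabla u_c$ is small, the deformation is injective and preserves orientation. We make no claim about uniqueness, stability, or continuity in $c$. The uncoated homogeneous half-space is not covered, and we have not checked $(\tilde L3)$ for the particular coatings used in \cite{LHM}.
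\end{rem}

\section{Notation}\label{S:not}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $k$, $c$ and the functions involved, and $a\eqsim b$ if $a\lesssim b\lesssim a$. The product $X:X'=\sum X_{ij}X'_{ij}$ and the forms $W^{(j)}$ are extended complex multilinearly. The norms $\|\cdot\|_p$ and the Hermitian inner product $\langle\cdot,\cdot\rangle$ refer to $\nu$ for functions of $y$, and to $dx\,d\nu$ for functions of $(x,y)$. A hat denotes the unitary Fourier transform in $x$. For real matrix fields we use the Banach spaces
\[
Y=L^2(\nu;H^2(\R^n))\cap L^\infty,\qquad Z_0=\{V:\partial_x^\alpha V\in L^4\cap L^\infty\text{ for }|\alpha|\le2\},\qquad Z=Y+Z_0 .
\]
Let $G=W-\frac12AH:H$ and $g=G_H$. Only small $H$ will occur, so we multiply $G$ by a cut-off in $H$ and assume that all its $H$-derivatives are globally bounded. The Taylor terms of degree $j$ are denoted by $G_j$ and $g_j$, and the argument $y$ is often omitted.

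The forms $\cE_k$ have a fixed domain and are polynomial in $k$. Isolated simple eigenvalues and their eigenprojections therefore depend analytically on $k$, and on the parameter $\eta$ in (P1) \cite[Chapter VII]{Ka}.

\section{Existence of solitary waves near a minimum of the phase speed}\label{S:packet}

The reduction is the same for both theorems. Up to and including Proposition~\ref{prop:mp} we assume only $(L0)$, $(L1)$ and the following gap condition, which is modeled on \cite{BIR}.
\begin{itemize}
\item[$(G)$] There are $c_*,\delta>0$ and a bounded Borel set $K=-K\subset\R^n\setminus\{0\}$ with the following properties. For $k\in K$ the operator $L_k$ has a simple eigenvalue $\omega(k)^2\eqsim|k|^2$ with an eigenfunction $\phi_k$ which is continuous in $k$ and satisfies $\cE_k(\phi_k,\phi_k)=1$, $\phi_{-k}=\bar\phi_k$. Apart from these eigenvalues, no $L_k$ has spectrum within distance $\delta|k|^2$ of $c_*^2k_1^2$.
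\end{itemize}
We put $\phi_k=0$ for $k\notin K$ and $H_k=D_k\phi_k$. The speed $c$ is always close to $c_*$.

\begin{lem}\label{lem:lin}
For $k\neq0$ and a matrix function $f\in L^2(\nu)$ there is a unique $v\in H^1$ with $\cE_k(v,\phi_k)=0$ and
\begin{equation}\label{eq:v}
Q_{c,k}(v,\psi)=\langle f,D_k\psi\rangle-\langle f,H_k\rangle\,\cE_k(\phi_k,\psi)\qquad\text{for all }\psi\in H^1 .
\end{equation}
The operator $\cG_c(k)f:=D_kv$ is self-adjoint. There is a bounded family of linear maps $M(y)$, independent of $c$ and $k$, such that
\begin{equation}\label{eq:lin}
\|\cG_c(k)f\|_2\lesssim\|f\|_2,\qquad\|\cG_c(k)f-Mf\|_\infty\lesssim|k|^{1/2}\|f\|_2,\qquad\|H_k\|_\infty\lesssim|k|^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Equip $H^1$ with the inner product $\cE_k$. Then $Q_{c,k}$ is represented by $1-c^2k_1^2L_k^{-1}$, which leaves $\phi_k^\perp$ invariant. Each point $t$ of the spectrum of $L_k$ on $\phi_k^\perp$ satisfies $|t-c^2k_1^2|\ge\frac\delta2|k|^2$, and hence $|1-c^2k_1^2/t|\gtrsim1$. By the spectral theorem there is a unique $v\perp\phi_k$ which satisfies \eqref{eq:v} for $\psi\perp\phi_k$, and $\|D_kv\|_2\lesssim\|f\|_2$. For $\psi=\phi_k$ both sides of \eqref{eq:v} vanish. Self-adjointness follows from $\langle f_1,\cG_c(k)f_2\rangle=Q_{c,k}(v_1,v_2)$.

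On $(0,\infty)$, equation \eqref{eq:v} says that the traction $\tau=(AD_kv-f)e$ satisfies
\[
\tau'=-\I\sum_{j=1}^nk_j(AD_kv-f)e_j-c^2k_1^2\rho v+\langle f,H_k\rangle\,\omega(k)^2\rho\phi_k .
\]
Thus $\Xi=(\I v\otimes k,\tau)$ obeys $\|\Xi\|_{L^2(0,\infty)}\lesssim\|f\|_2$ and $\|\Xi'\|_{L^2(0,\infty)}\lesssim|k|\|f\|_2$. It is therefore continuous on $[0,\infty)$, vanishes at infinity, and satisfies $\sup|\Xi|\lesssim|k|^{1/2}\|f\|_2$. By the first part of $(L1)$, the definition of $\tau$ can be solved pointwise for $v'$. This gives
\begin{equation}\label{eq:rep}
D_kv(y)=M(y)f(y)+M_1(y)\Xi(y)
\end{equation}
with bounded $M,M_1$ which depend only on $A$. On the film, \eqref{eq:rep} holds with $M(0)=0$. The second estimate follows.

The same argument, applied to the eigenvalue equation with $f=0$, gives $H_k=M_1\Xi_k$, where
\begin{equation}\label{eq:Xi}
\Xi_k=(\I\phi_k\otimes k,\tau_k),\quad\tau_k=(AH_k)e\ \text{ for }y>0,\quad\|\Xi_k'\|_{L^2(0,\infty)}\lesssim|k|,\quad\sup|\Xi_k|\lesssim|k|^{1/2}.
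\end{equation}
This proves the third estimate.
\end{proof}

Let $\cG_c$ be the Fourier multiplier with symbol $\cG_c(k)$. It preserves real fields and is self-adjoint on $L^2$. Since $\int_{\R^n}|k|(1+|k|)^{-4}dk<\infty$ for $n\le2$, estimate \eqref{eq:lin} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:point}
|(\cG_cf-Mf)(x,y)|\lesssim\|f\|_{L^2(\nu;H^2)}\qquad\text{for all }(x,y),
\end{equation}
where we use the representative given by \eqref{eq:rep}. Hence $\cG_c:Y\to Y$ is bounded uniformly in $c$. This is the point where the gap compensates for the quasilinear character of the equation.

The guided mode is parametrized by the real Hilbert space $\cH=\{a\in L^2(K):a(-k)=\overline{a(k)}\}$. Define $Va$ by $\widehat{Va}(k)=a(k)H_k$. By interpolation, $\|H_k\|_p\lesssim|k|^{1/2-1/p}$ for $2\le p\le\infty$. The Hausdorff--Young inequality in $x$ and Minkowski's inequality then yield
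\begin{equation}\label{eq:HY}
\|Va\|_p\lesssim\bigl\|a(k)\|H_k\|_p\bigr\|_{L^{p'}(K)}\lesssim\bigl\||k|^{1/2-1/p}a\bigr\|_{L^{p'}(K)} .
\end{equation}
As $K$ is bounded, it follows that
\[
\|Va\|_{Z_0}\lesssim[a]:=\bigl\||k|^{1/4}a\bigr\|_{L^{4/3}(K)},\qquad[a]+\|Va\|_Y\lesssim\|a\|_{L^2(K)} .
\]

\begin{lem}\label{lem:red}
There are $r_0,r_1>0$, independent of $c$, such that for $a\in\cH$ with $[a]<r_0$ the equation
\begin{equation}\label{eq:z}
z=-\cG_c\,g(Va+z)
\end{equation}
has a unique solution $z=z(a)$ with $\|z\|_Y\le r_1$. It is smooth in $a$, and $\|z(a)\|_Y\lesssim[a]^2$. With $f=g(Va+z(a))$, the functional
\[
\Phi(a)=\iint G(Va+z(a))\,dx\,d\nu+\tfrac12\langle\cG_cf,f\rangle
\]
is $C^1$ and satisfies $\Phi'(a)b=\langle f,Vb\rangle$. If
\[
\Phi_3(a)=\iint G_3(Va)\,dx\,d\nu,\qquad\Phi_4(a)=\iint G_4(Va)\,dx\,d\nu-\tfrac12\langle\cG_cg_2(Va),g_2(Va)\rangle,
\]
then
\begin{equation}\label{eq:exp}
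|\Phi_4'(a)b|\lesssim[a]^3[b],\qquad|(\Phi-\Phi_3-\Phi_4)'(a)b|\lesssim[a]^4[b].
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{A1}, the map $g:Z\to Y$ is smooth and vanishes to second order at $0$. The contraction principle with parameters gives the claims on $z$. For later use we take $r_0,r_1$ so small that all values of $Va+z$ lie in a ball on which the cut-off is inactive, $|M||g_H|\le\frac12$, and $W_H(y,H)e$ is invertible as a function of $He$, uniformly in $y>0$.

The map $H\mapsto\iint G(H)$ is $C^1$ on $L^2\cap L^\infty$. Since $z=-\cG_cf$ and $\cG_c$ is self-adjoint,
\[
\Phi'(a)b=\langle f,Vb-\cG_cf'(a)b\rangle+\langle\cG_cf,f'(a)b\rangle=\langle f,Vb\rangle .
\]
Write $V$ for $Va$ and put $z_2=-\cG_cg_2(V)$. Then
\[
\Phi_3'(a)b=\langle g_2(V),Vb\rangle,\qquad\Phi_4'(a)b=\langle g_3(V)+g_2'(V)z_2,Vb\rangle .
\]
We have $\|z_2\|_2\lesssim[a]^2$ and $\|z-z_2\|_2\lesssim\bigl\||V||z|+|z|^2+|V|^3\bigr\|_2\lesssim[a]^3$. Moreover
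\[
|f-g_2(V)-g_2'(V)z-g_3(V)|\lesssim|z|^2+|V|^2|z|+|V|^4,
\]
and the right-hand side is $O([a]^4)$ in $L^1$. As $\|Vb\|_4+\|Vb\|_\infty\lesssim[b]$, H\"older's inequality gives \eqref{eq:exp}.
\end{proof}

On $\{[a]<r_0\}$ we define the reduced functional
\[
J(a)=\frac12\int_Km_c(k)|a(k)|^2\,dk+\Phi(a),\qquad m_c(k)=1-\frac{c^2k_1^2}{\omega(k)^2}.
\]
Replacing $a$ by $e^{\I k\cdot\xi}a$ translates $Va$ by $\xi\in\R^n$. By uniqueness it also translates $z(a)$, so it leaves $J$ unchanged.

\begin{lem}\label{lem:sol}
If $a\neq0$ is a critical point of $J$, then $Va+z(a)=Du$ for a solitary wave $u$ of speed $c$. It is smooth on each closed slab on which the coefficients are smooth.
\end{lem}

\begin{proof}
Let $H=Va+z(a)$ and $f=g(H)$. Then $\hat H(k)=D_ku_k$ with $u_k=a(k)\phi_k-v_k$, where $v_k$ solves \eqref{eq:v} with datum $\hat f(k)$. Since $\cE_k(u_k,\phi_k)=a(k)$, we have $H\ne0$. The equation $J'(a)=0$ means that $m_ca+\langle\hat f(k),H_k\rangle=0$ on $K$. Together with $Q_{c,k}(\phi_k,\psi)=m_c(k)\cE_k(\phi_k,\psi)$ and \eqref{eq:v}, this gives
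\begin{equation}\label{eq:uk}
Q_{c,k}(u_k,\psi)+\langle\hat f(k),D_k\psi\rangle=0\qquad\text{for all }\psi\in H^1\text{ and a.e. }k .
\end{equation}
The inverse Fourier transforms $u^j$ of $\mathbf 1_{|k|>1/j}u_k$ lie in $H^1(\R^n\times(0,\infty))$, and $Du^j\to H$ in $L^2$. By Poincar\'e's inequality they converge, after subtraction of constants, in $H^1$ on every half-ball, and their traces converge locally in $L^2$. The limit $u$ satisfies $Du=H$, so it is Lipschitz. Plancherel's theorem turns \eqref{eq:uk} into \eqref{eq:T}.

As $K$ is bounded, $\xi\mapsto e^{\I k\cdot\xi}a$ is smooth with values in $\cH$. Hence $\xi\mapsto H(\cdot+\xi,\cdot)$ is smooth with values in $Y$, so all $x$-derivatives of $H$ belong to $Y$. For $y>0$ the traction $T=W_H(y,\nabla u)e$ satisfies
\[
\partial_yT=c^2\rho\,u_{x_1x_1}-\sum_{j=1}^n\partial_{x_j}\bigl(W_H(y,\nabla u)e_j\bigr).
\]
Also $\partial_y\nabla_xu=\nabla_xu_y$. Thus $T$, $\nabla_xu$ and all their $x$-derivatives are Lipschitz. Being square integrable, $T$ and $\nabla_xu$ tend to zero at infinity. By the choice of $r_0,r_1$, the derivative $u_y$ is a function of $(y,T,\nabla_xu)$ with $|u_y|\lesssim|T|+|\nabla_xu|$, so $\nabla u\to0$. This function is smooth where the coefficients are, and there the two equations give all $y$-derivatives by induction.
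\end{proof}

It remains to find critical points. Let $c$ tend to $c_*$ from one side. Suppose that, for a fixed sign $\sigma$ and each such $c$, the function $\sigma m_c$ has a positive lower bound on $K$. Then $\|a\|_c^2=\int_K\sigma m_c|a|^2dk$ defines an equivalent norm on $\cH$.

\begin{prop}\label{prop:mp}
Let $p\in\{3,4\}$. Assume that there are numbers $r=r(c)>0$ such that, as $c\to c_*$,
\begin{itemize}
\item[(i)] $|\Phi_p(a)|\lesssim r^{2-p}\|a\|_c^p$ for all $a\in\cH$;
\item[(ii)] there is $a^0=a^0(c)$ with $\|a^0\|_c\eqsim r$ and $-\sigma\Phi_p(a^0)\gtrsim r^2$;
\item[(iii)] for each fixed $R$, uniformly for $\|a\|_c\le Rr$, we have $[a]=o(1)$ and $|(\Phi-\Phi_p)'(a)b|\le o(r)\|b\|_c$.
\end{itemize}
Then, for all such $c$ sufficiently close to $c_*$, the functional $J$ has a critical point with $0<\|a\|_c\lesssim r$.
\end{prop}

\begin{proof}
\emph{Part 1: a bounded Palais--Smale sequence.} Let $\chi$ be a smooth cut-off which equals $1$ on $[0,1]$ and is supported in $[0,2)$. For a constant $R$ to be chosen, set
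\[
F(b)=\tfrac12\|b\|_c^2+\sigma r^{p-2}\Phi_p(b)+\Psi(b),\qquad\Psi(b)=\chi(\|b\|_c/R)\,\sigma r^{-2}(\Phi-\Phi_p)(rb).
\]
By (iii), $F\in C^1(\cH)$ for $c$ near $c_*$, and $\sup_b(|\Psi(b)|+|\Psi'(b)b|)\to0$. For $\|b\|_c\le R$ we have $F(b)=\sigma r^{-2}J(rb)$.

By (i), $F$ has a positive lower bound on a small sphere of fixed radius. By (ii), $F$ tends to $-\infty$ along the ray through $a^0$, and on this ray $F\le C_1$ with $C_1$ independent of $R$, once $c$ is close to $c_*$. Also $F(0)=0$. For a $C^1$ functional with this geometry, the mountain pass theorem without compactness \cite[Theorem 2.2]{BN} provides a sequence with $F'(b_j)\to0$ and $F(b_j)\to d$, where $d\in(0,C_1]$ is the minimax level. By homogeneity,
\[
\bigl(\tfrac p2-1\bigr)\|b_j\|_c^2=pF(b_j)-F'(b_j)b_j-p\Psi(b_j)+\Psi'(b_j)b_j .
\]
Hence $\limsup\|b_j\|_c^2\le8C_1+1$ for $c$ close to $c_*$. We choose $R^2=8C_1+2$ and from now on fix $c$. For large $j$, the elements $a_j=rb_j$ satisfy
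\[
\|a_j\|_c<Rr,\qquad J'(a_j)\to0,\qquad J(a_j)\to\sigma dr^2\neq0 .
\]
Write $z_j=z(a_j)$ and $f_j=g(Va_j+z_j)$. The sequence $(f_j)$ is bounded in $Y\cap L^1$.

\emph{Part 2: a nonzero weak limit.} By \eqref{eq:Xi} and dominated convergence, the map $y\mapsto(k\mapsto\Xi_k(y))$ is continuous from $[0,\infty]$ to $L^2(K)$. As $M_1$ is bounded, the functions $k\mapsto H_k(y)$, $y\ge0$, form a relatively compact subset of $L^2(K)$. Suppose that $e^{\I k\cdot\xi_j}a_j\rightharpoonup0$ for every sequence $(\xi_j)$. Then this compactness implies $\|Va_j\|_\infty\to0$, and so
\[
\sigma\|a_j\|_c^2=J'(a_j)a_j-\langle f_j,Va_j\rangle\to0 .
\]
This gives $J(a_j)\to0$, a contradiction. After translations and passage to a subsequence we may therefore assume that $a_j\rightharpoonup a\neq0$, where $\|a\|_c\le Rr$, and that $f_j\rightharpoonup f$ in $L^2(\nu;H^2)$.

\emph{Part 3: passage to the limit.} The sequence $Va_j$ converges pointwise to $Va$. By \eqref{eq:point}, $(\cG_c-M)f_j$ also converges pointwise. We write \eqref{eq:z} as
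\[
z_j+Mg(Va_j+z_j)=-(\cG_c-M)f_j .
\]
Since $|M||g_H|\le\frac12$, the sequence $(z_j)$ is Cauchy at almost every point. Its limit $z$ satisfies $\|z\|_Y\le r_1$. Pointwise and weak limits agree, so $f=g(Va+z)$ and $z=-\cG_cf$. By uniqueness $z=z(a)$. Finally, for every $b\in\cH$,
\[
J'(a)b=\int_Km_ca\bar b\,dk+\langle f,Vb\rangle=\lim_{j\to\infty}J'(a_j)b=0 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
Let $K$ be the union of two closed balls around $\pm k_*$ of a small radius, less than $|k_*|/4$. Then $(G)$ follows from $(L2)$ and $(L3)$. Since \eqref{eq:foc} is homogeneous in $\phi_*$, we may take $H_*=H_{k_*}$. No three elements of $K$ have sum zero, so $\Phi_3=0$.

Let $\e=c_*-c>0$. The first component of $k_*$ is nonzero because $\omega(k_*)>0$. Hence $m_c\eqsim\e+|k\mp k_*|^2$ on the two balls. We take $\sigma=1$, $p=4$ and $r=\e^{1-n/4}$. H\"older's inequality gives
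\[
[a]\le\Bigl(\int_K|k|\,m_c^{-2}\,dk\Bigr)^{1/4}\|a\|_c\lesssim r^{-1/2}\|a\|_c .
\]
With \eqref{eq:exp} this proves (i). It also proves (iii), because $[a]\lesssim r^{1/2}$ and $[a]^4[b]\lesssim r^{3/2}\|b\|_c$ when $\|a\|_c\lesssim r$.

For (ii), fix $\alpha\neq0$ with $\hat\alpha\in C_c^\infty(\R^n)$. Let $\zeta(x)=\e^{1/2}\alpha(\e^{1/2}x)e^{\I k_*\cdot x}$, and let $a^0$ be the Fourier transform of $\zeta+\bar\zeta$. Then $\|a^0\|_c\eqsim r$ and $\|\zeta\|_{L^4}^4=r^2\|\alpha\|_{L^4}^4$. The map $k\mapsto H_k$ is continuous in $L^2(\nu)$ and bounded in $L^\infty$, so it is continuous in $L^4(\nu)$. As in \eqref{eq:HY}, the field $V^0=\zeta H_*+\bar\zeta\bar H_*$ therefore satisfies $\|Va^0-V^0\|_4=o(r^{1/2})$. Replacing $Va^0$ by $V^0$ changes $\Phi_4(a^0)$ by $o(r^2)$. Inspection of the Fourier supports shows that
\[
\iint G_4(V^0)\,dx\,d\nu=\tfrac14\|\zeta\|_{L^4}^4\int W^{(4)}[H_*,H_*,\bar H_*,\bar H_*]\,d\nu .
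\]
The part of $g_2(V^0)$ with frequencies near $2k_*$ is $\frac12\zeta^2F_*$, where $F_*:X=W^{(3)}[H_*,H_*,X]$. Since $c<c_*$, all forms $Q_{c,k}$ and all operators $\cG_c(k)$ are nonnegative. For a lower bound we may thus discard the frequencies near $0$:
\[
\tfrac12\langle\cG_cg_2(V^0),g_2(V^0)\rangle\ge\tfrac14\int|\widehat{\zeta^2}(k)|^2\,\langle\cG_c(k)F_*,F_*\rangle\,dk .
\]
For $k\notin K$, the Cauchy--Schwarz inequality for $Q_{c,k}$ and \eqref{eq:v} give
\[
\langle\cG_c(k)F_*,F_*\rangle\ge|\langle F_*,D_k\psi\rangle|^2/Q_{c,k}(\psi,\psi).
\]
The right-hand side is continuous at $(c_*,2k_*)$. Hence \eqref{eq:foc} yields $-\Phi_4(a^0)\gtrsim r^2$.

Proposition~\ref{prop:mp} and Lemma~\ref{lem:sol} now provide a solitary wave. It satisfies $\|Du_c\|_\infty\lesssim[a]\lesssim r^{1/2}$ and $\|Du_c\|_2\lesssim\e^{-1/2}\|a\|_c+[a]^2\lesssim\e^{(2-n)/4}$.
\end{proof}

\section{Example near a minimum of the phase speed}\label{S:ex1}

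We turn to the weakly stratified solid (P1) and first show that admissible profiles exist.

\begin{lem}\label{lem:adm}
For every isotropic material, the admissible profiles are open and dense in the set of all profiles with the norm of $L^1(dy/y)$. In particular, some of them lie in $C_c^\infty(0,\infty)$.
\end{lem}

\begin{proof}
The function $\Pi(t)=e^t|\phi_R(e^t)|^2$ and its derivatives decay exponentially as $t\to\pm\infty$, and
\[
\Theta(e^t)=\int_\R\rho_1(e^\xi)\,\Pi(\xi+t)\,d\xi .
\]
So $\Theta(e^t)$ vanishes at $\pm\infty$ and depends continuously on $\rho_1$ in the $C^2(\R)$-norm. This gives openness.

Given any profile, let $t_0$ be a maximum point of $\Theta(e^t)$. The profile $\Pi(\log y+t_0)$ produces the function $\int\Pi(\xi+t_0)\Pi(\xi+t)\,d\xi$. By the Cauchy--Schwarz inequality its only maximum point is $t_0$, and its second derivative there is $-\int(\Pi')^2<0$. Adding any positive multiple of this profile to the given one therefore yields an admissible profile.
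\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
Condition $(L0)$ is clear, and $(L1)$ follows from Korn's inequality in the half-space. On $(H^1,\cE_{e_1})$ define bounded self-adjoint operators by
\[
\cE_{e_1}(B\phi,\psi)=\int\phi\cdot\bar\psi\,dy,\qquad\cE_{e_1}(B_\kappa\phi,\psi)=\int\rho_1(y/\kappa)\,\phi\cdot\bar\psi\,dy .
\]
A rotation and the substitution $y\mapsto y/|k|$ show that $|k|^2L_k^{-1}$ is unitarily equivalent to $B+\eta B_{|k|}$. The operator $B$ has the simple eigenvalue $c_R^{-2}$ with eigenvector $\phi_R$, and the rest of its spectrum lies in $[0,\mu^{-1}]$. The $B_\kappa$ are uniformly bounded. So, for small $\eta$, the top of the spectrum of $B+\eta B_\kappa$ is an isolated simple eigenvalue
\[
c_\eta(\kappa)^{-2}=c_R^{-2}+\eta\,\Theta_\eta(\kappa),\qquad\Theta_\eta=\Theta+O(\eta)\quad\text{uniformly in }\kappa>0 .
\]
It is analytic in $(\kappa,\eta)$, so that also $\Theta_\eta\to\Theta$ in $C^2_{\rm loc}(0,\infty)$.

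Let $\kappa_0$ be the maximum point of $\Theta$, and recall that $\Theta$ vanishes at $0$ and at $\infty$. For small $\eta>0$ it follows that $c_\eta$ attains its minimum $c_*$ at a single point $\kappa_*$, that $c_\eta''(\kappa_*)>0$, and that $c_\eta$ stays away from $c_*$ outside each neighborhood of $\kappa_*$. Moreover $\kappa_*\to\kappa_0$ as $\eta\to0$. With $k_*=\kappa_*e_1$, conditions $(L2)$ and $(L3)$ follow from
\[
\omega(k)^2-c_*^2k_1^2=\bigl(c_\eta(|k|)^2-c_*^2\bigr)|k|^2+c_*^2k_2^2 .
\]

To verify \eqref{eq:foc}, let $\phi_*$ and $\psi$ be the lowest eigenfunctions of $L_{k_*}$ and $L_{2k_*}$, each of unit energy. Then
\[
0<Q_{c_*,2k_*}(\psi,\psi)=1-c_*^2/c_\eta(2\kappa_*)^2=O(\eta).
\]
As $\eta\to0$, with a suitable choice of phases, $H_*\to\kappa_0^{1/2}H_R(\kappa_0\,\cdot)$ and $D_{2k_*}\psi\to(2\kappa_0)^{1/2}H_R(2\kappa_0\,\cdot)$ in $L^2$. Both stay bounded in $L^\infty$, because the proof of \eqref{eq:Xi} does not use the size of the gap. So the right-hand side of \eqref{eq:foc} is $O(\eta)$, whereas the left-hand side tends to $2\kappa_0|\Lambda(1,1)|^2>0$.
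\end{proof}

\section{Existence of solitary waves near the Rayleigh speed}\label{S:long}

In this section the assumptions of Theorem~\ref{main2} are in force. By $(\tilde L2)$ we may decrease $k_0$ at the cost of decreasing $\delta$. Thus $(G)$ holds with $c_*=c_R$ and $K=\{0<|k|\le k_0\}$. We first show that long guided modes approach the Rayleigh wave of the substrate.

\begin{lem}\label{lem:conv}
The phases of $\phi_k$ can be chosen so that $\tilde H_k:=k^{-1/2}H_k(\cdot/k)\to H_R$ in $L^2(0,\infty)$ as $k\downarrow0$.
\end{lem}

\begin{proof}
By \eqref{eq:lin}, $\tilde H_k$ is bounded in $L^\infty$. For $y>kh$ it is obtained by applying $D_1$ to a combination of the two solutions \eqref{eq:PS} with speed $\omega(k)/k$. This speed tends to $c_R$, and the two limiting exponentials are independent, so the coefficients are bounded. Each sequence $k\downarrow0$ therefore has a subsequence along which $\tilde H_k\to D_1\phi$ in $L^2$, where $\phi$ is a combination of \eqref{eq:PS} with $c=c_R$. The interval $[0,h]$, including the film, contributes $O(k)$ to $\cE_k(\phi_k,\phi_k)=1$. Hence $\phi$ has unit energy.

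The natural boundary condition gives $\tau_k(0_+)=0$ for a free surface, and $|\tau_k(0_+)|\lesssim k|H_k(0)|\lesssim k^{3/2}$ for a film. By \eqref{eq:Xi} we get $k^{-1/2}\tau_k(h_+)=O(k^{1/2})$. So $\phi$ is free of traction at $y=0$, and it is a unimodular multiple of $\phi_R$. After decreasing $k_0$ we can fix the phases by requiring $\int\tilde H_k:\bar H_R\,dy>0$. Then every such limit equals $H_R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Let $\e=\sigma(c_R-c)>0$, so that $\sigma m_c\eqsim\e+|k|$ on $K$. We apply Proposition~\ref{prop:mp} with $p=3$ and $r=\e^{1/2}$. By \eqref{eq:HY} and H\"older's inequality,
\begin{align*}
\|Va\|_3&\lesssim\Bigl(\int_K\frac{|k|\,dk}{(\e+|k|)^3}\Bigr)^{1/6}\|a\|_c\lesssim\e^{-1/6}\|a\|_c,\\
[a]&\lesssim\Bigl(\int_K\frac{|k|\,dk}{(\e+|k|)^2}\Bigr)^{1/4}\|a\|_c\lesssim|\log\e|^{1/4}\|a\|_c .
\end{align*}
The first estimate gives (i). The second one and \eqref{eq:exp} give $|(\Phi-\Phi_3)'(a)b|\lesssim r^3|\log\e|\,\|b\|_c$ for $\|a\|_c\lesssim r$, and (iii) follows.

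For (ii), let $0\ne\alpha\in C_c(0,\infty)$ and $a^0(k)=\e^{-1/2}\alpha(k/\e)$ for $k>0$. Then $\|a^0\|_c\eqsim r$. By \eqref{eq:lin} we have $\|Va^0\|_\infty\lesssim\e$ and $\int|Va^0(x,y)|^2dx\lesssim\e$ for each $y$. So $[0,h]$, including the film, contributes $O(\e^2)$ to $\Phi_3(a^0)$. By Lemma~\ref{lem:conv} and Plancherel's theorem,
\[
\e^{-1}(Va^0)(x/\e,y/\e)\longrightarrow V^0:=2\operatorname{Re}\frac1{\sqrt{2\pi}}\int_0^\infty e^{\I kx}\alpha(k)\,k^{1/2}H_R(ky)\,dk
\]
in $L^2(\R\times(0,\infty))$. These functions are uniformly bounded, so they converge in $L^3$ as well. Consequently
\begin{equation}\label{eq:cubic}
\frac{\Phi_3(a^0)}\e\longrightarrow\frac16\iint W_\infty^{(3)}[V^0,V^0,V^0]\,dx\,dy=\frac1{\sqrt{2\pi}}\operatorname{Re}\int_0^\infty\!\!\int_0^\infty\sqrt{kl(k+l)}\,\Lambda(k,l)\,\alpha(k)\alpha(l)\overline{\alpha(k+l)}\,dk\,dl .
\end{equation}
By Lemma~\ref{A2}, the symmetric continuous function $\Lambda$ is nonzero at some point $(\kappa_1,\kappa_2)$ with $\kappa_1/\kappa_2\notin\{\frac12,1,2\}$. Let $\alpha$ be the sum of narrow nonnegative bumps at $\kappa_1$ and $\kappa_2$ and of a third such bump at $\kappa_1+\kappa_2$, multiplied by $e^{\I\vartheta}$. Only small neighborhoods of $(\kappa_1,\kappa_2)$ and $(\kappa_2,\kappa_1)$ contribute to \eqref{eq:cubic}. For a suitable $\vartheta$ the limit is therefore nonzero and has the sign $-\sigma$. This proves (ii).

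Proposition~\ref{prop:mp} and Lemma~\ref{lem:sol} yield a solitary wave. By \eqref{eq:HY}, it satisfies $\|Du_c\|_\infty\lesssim\|a\|_c+[a]^2\lesssim\e^{1/2}$ and $\|Du_c\|_2\lesssim\e^{-1/2}\|a\|_c+[a]^2\lesssim1$.
\end{proof}

\section{Examples near the Rayleigh speed}\label{S:ex2}

In both examples $(L0)$ is clear, and $(L1)$ follows from Korn's inequality and, on the film, from $w'(1),w''(1)>0$. It remains to check $(\tilde L2)$ and $(\tilde L3)$, and by conjugation it suffices to consider $k>0$.

\subsection{(P2) A stiff and light surface layer}

Let $\cE(\phi)$ be the quadratic form of the homogeneous substrate at $k=1$. After the substitution $y\mapsto y/k$, the Rayleigh quotient of $k^{-2}L_k$ becomes
\[
\frac{\tilde\cE(\phi)}{\|\phi\|_2^2-(1-\rho_0)\int_0^{kh}|\phi|^2dy},
\]
where $\tilde\cE\ge\cE$ and the coefficients of the two forms differ only on $(0,kh)$. This quotient is at least that of the substrate. By the min-max principle, the spectrum of $k^{-2}L_k$ below $\mu$ consists of at most one simple eigenvalue. Let $t(k)$ be the bottom of the spectrum. The test function $\phi_R$ gives $t(k)\le c_R^2+O(k)$.

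For a lower bound let $\cE(\phi)=1$, and write $\phi=\alpha\phi_R+\psi$ with $\psi\perp\phi_R$. Then $|\alpha|^2+\cE(\psi)=1$ and $\|\psi\|_2^2\le\mu^{-1}\cE(\psi)$. Hence
\[
\|\phi\|_2^2\le c_R^{-2}-(c_R^{-2}-\mu^{-1})\cE(\psi),\qquad\int_0^{kh}|\phi|^2dy\ge\frac{|\alpha|^2}2\int_0^{kh}|\phi_R|^2dy-\mu^{-1}\cE(\psi).
\]
Fix $\beta\in(0,1-\rho_0]$ with $\beta\mu^{-1}<c_R^{-2}-\mu^{-1}$. Since $\phi_R(0)\neq0$, we find
\[
c_R^{-2}-\Bigl(\|\phi\|_2^2-\beta\int_0^{kh}|\phi|^2dy\Bigr)\gtrsim\cE(\psi)+|\alpha|^2\min\{k,1\}\ge\min\{k,1\}.
\]
So $t(k)-c_R^2\gtrsim\min\{k,1\}$. The two bounds on $t(k)$ give $(\tilde L2)$ and $(\tilde L3)$ with $\sigma=1$, which proves Corollary~\ref{cor2}.

\subsection{(P3) A thin film}

The film does not change the form on $H_0^1$, which has finite codimension in $H^1$. So the essential spectrum of $L_k$ is still $[\mu k^2,\infty)$. Let $0<c<\sqrt\mu$, and let $\mathcal Z(c)$ be the matrix \eqref{eq:Z}. Since $A(0)H:H=w''(1)H_{11}^2+w'(1)H_{21}^2$, a decaying solution $\phi$ in the substrate is an eigenfunction of $L_k$ for $c^2k^2$ exactly when
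\[
\bigl(\mathcal Z(c)+k\diag(S_1,S_2)\bigr)\phi(0)=0 .
\]
The determinant of this matrix, multiplied by $1-qs>0$, is
\begin{equation}\label{eq:disp}
\mu^2\Delta(c)+kc^2(sS_1+qS_2)+k^2(1-qs)S_1S_2 ,
\end{equation}
where $\Delta$ is the Rayleigh function from the appendix. By assumption, the coefficients of $k$ and $k^2$ both have the sign $\sigma$ for $c$ near $c_R$. Moreover $\Delta(c_R)=0>\Delta'(c_R)$.

By the implicit function theorem, for $0<k\le k_0$ with $k_0$ small, \eqref{eq:disp} has exactly one zero $c(k)$ in a fixed neighborhood of $c_R$, and $\sigma(c(k)-c_R)\eqsim k$. The eigenvalue $c(k)^2k^2$ is simple because $\mathcal Z(c_R)\neq0$. For $k\ge k_0$, the sum of the last two terms in \eqref{eq:disp} is bounded away from zero. So \eqref{eq:disp} has no zero in a smaller neighborhood of $c_R$ which is independent of $k\ge k_0$. This proves $(\tilde L2)$, $(\tilde L3)$ and Corollary~\ref{cor3}.

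\appendix
\section{Auxiliary results}

\begin{lem}\label{A1}
The map $H\mapsto g(y,H)$ is smooth from $Z$ to $Y$. For $\|H\|_Z\le1$ it satisfies $\|g(H)\|_Y\lesssim\|H\|_Z^2$ and $\|g'(H)H_1\|_Y\lesssim\|H\|_Z\|H_1\|_Z$.
\end{lem}

\begin{proof}
The Gagliardo--Nirenberg inequality in $x$, integrated with respect to $\nu$, gives $\|\nabla_xf\|_4^2\lesssim\|f\|_\infty\|\nabla_x^2f\|_2$. So $Y$ is an algebra, and each $H\in Z$ has $H\in L^\infty$, $\nabla_xH\in L^4$ and $\nabla_x^2H\in L^2+L^\infty$. H\"older's inequality shows that $Z_0Z_0\subset Y$ and $Z_0Y\subset Y$. Hence the product is bounded from $Z\times Z$ to $Y$.

Let $\gamma(y,H)$ be bounded together with its $H$-derivatives. For $H\in Z$ and $f\in Y$,
\[
|\nabla_x^2(\gamma(H)f)|\lesssim|\nabla_x^2f|+|\nabla_xH||\nabla_xf|+\bigl(|\nabla_x^2H|+|\nabla_xH|^2\bigr)|f|\in L^2 .
\]
So multiplication by $\gamma(H)$ is bounded on $Y$, uniformly for $H$ in bounded subsets of $Z$. For such $H$ and $j\ge2$ we obtain $\|g^{(j)}(H)[H_1,\dots,H_j]\|_Y\lesssim\prod_i\|H_i\|_Z$. As $g(0)=0$ and $g'(0)=0$, all claims follow from Taylor's formula with integral remainder.
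\end{proof}

Next we recall the classical Rayleigh wave, see \cite{Ac}. Consider the homogeneous isotropic half-space of density $1$ with a free surface, and let $k=e_1$. The essential spectrum of $L_k$ is $[\mu,\infty)$. For $n=2$ the $x_2$-component decouples and has no spectrum below $\mu$, so we may work in plane strain. Let $0<c<\sqrt\mu$, and let $0<s<q<1$ be as in Corollary~\ref{cor3}. The decaying solutions of the differential equation with eigenvalue parameter $c^2$ are spanned by
\begin{equation}\label{eq:PS}
(\I,-q)\,e^{-qy}\qquad\text{and}\qquad(s,\I)\,e^{-sy}.
\end{equation}
Their tractions at $y=0$ are $\mu(-2\I q,1+s^2)$ and $-\mu(1+s^2,2\I s)$. So the traction of any decaying solution $\phi$ is $-\mathcal Z(c)\phi(0)$, where
\begin{equation}\label{eq:Z}
\mathcal Z(c)=\frac1{1-qs}\begin{pmatrix}qc^2&-\I\mu(1+s^2-2qs)\\ \I\mu(1+s^2-2qs)&sc^2\end{pmatrix},\qquad\det\mathcal Z(c)=\frac{\mu^2\Delta(c)}{1-qs},
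\end{equation}
and $\Delta(c)=4qs-(1+s^2)^2$. With $\xi=c^2/\mu$ and $\vartheta=\mu/(\lambda+2\mu)$ we have
\[
(1+s^2)^4-16q^2s^2=\xi\bigl(\xi^3-8\xi^2+(24-16\vartheta)\xi-16(1-\vartheta)\bigr).
\]
The cubic is strictly concave on $[0,1]$, negative at $0$ and positive at $1$. Thus $\Delta$ has exactly one zero $c_R\in(0,\sqrt\mu)$, and $\Delta'(c_R)<0$. The only spectrum below $\mu$ is the simple eigenvalue $c_R^2$, with eigenfunction
\begin{equation}\label{eq:R}
\phi_R=C\Bigl((\I,-q)e^{-qy}-\I\sqrt{q/s}\,(s,\I)e^{-sy}\Bigr),\qquad C>0,\quad c=c_R .
\end{equation}

The last lemma shows that frame indifference prevents the quadratic interaction from vanishing.

\begin{lem}\label{A2}
For every isotropic material, $\Lambda$ is a rational function which does not vanish identically. For fixed $\lambda,\mu,\ell_2$ there is at most one $\ell_1$ with $\Lambda(1,1)=0$.
\end{lem}

\begin{proof}
For a $2\times2$ matrix $H$ put $\theta=\tr H$ and $\varpi=H_{12}-H_{21}$. The definition of $E$ and the identity $\det(I+2E)=\det(I+H)^2$ give
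\[
\tr E=\theta+\tfrac12(\theta^2+\varpi^2)-\det H,\qquad\det E=\det H-\tfrac14\varpi^2+\tfrac12\theta\det H+\tfrac14(\det H)^2 .
\]
Since $\tr(E^2)=(\tr E)^2-2\det E$, the cubic part of \eqref{eq:W} is $\beta_1\theta^3+\beta_2\,\theta\det H+\beta_3\,\theta\varpi^2$ with
\[
\beta_1=\ell_1+\tfrac{\lambda+2\mu}2,\qquad\beta_2=\ell_2-\lambda-3\mu,\qquad\beta_3=\tfrac{\lambda+2\mu}2-\tfrac{\ell_2}4 .
\]
In particular $\beta_2+4\beta_3=\lambda+\mu>0$.

By \eqref{eq:R}, $H_R=X_qe^{-qy}+X_se^{-sy}$ with $X_q=C(\I,-q)\otimes(\I,-q)$ and $X_s=C'(s,\I)\otimes(\I,-s)$, where $C'\ne0$. Here $\theta(X_q)=C(q^2-1)$ is real and nonzero, $\varpi(X_s)=C'(1-s^2)\neq0$, and $\varpi(X_q)=\theta(X_s)=0$. Integration in \eqref{eq:Lambda} gives
\[
\Lambda(k,l)=\sum_{\alpha,\alpha',\alpha''\in\{q,s\}}\frac{W_\infty^{(3)}[X_\alpha,X_{\alpha'},\bar X_{\alpha''}]}{(\alpha+\alpha'')k+(\alpha'+\alpha'')l}.
\]
The terms with $\alpha=\alpha'$ have their pole at $-l/k=1$. The triples $(q,s,q)$ and $(q,s,s)$ have their poles at $-l/k=\frac{2q}{q+s}$ and $\frac{q+s}{2s}$. The remaining two triples have theirs at the reciprocal values. As $q>s$, these five numbers are distinct. So $\Lambda\equiv0$ would force both of the following numerators to vanish:
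\[
W_\infty^{(3)}[X_q,X_s,\bar X_q],\qquad W_\infty^{(3)}[X_q,X_s,\bar X_s].
\]
Let $\det''$ be the second derivative of the determinant. As $X_q+\bar X_q=2C\diag(-1,q^2)$, the first numerator equals
\[
\beta_2\,\theta(X_q)\,{\det}''[X_s,X_q+\bar X_q]=2\I\,\beta_2\,\theta(X_q)\,CC's(1+q^2).
\]
If it vanishes, then $\beta_2=0$. The second numerator is then $2\beta_3\theta(X_q)|\varpi(X_s)|^2$, which is nonzero because $4\beta_3=\lambda+\mu$. Hence $\Lambda\not\equiv0$.

Finally, $\Lambda(1,1)$ is an affine function of $\ell_1$ with slope $6\,\theta(X_q)^3/(4q)\neq0$.
\end{proof}

\end{document}
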